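\documentclass[11pt]{amsart}
\usepackage{fullpage,amssymb}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Ebar}{\overline{E}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Norm}{Norm}
\DeclareMathOperator{\Frob}{Frob}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem*{theorem*}{Main Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem*{example}{Example}

\begin{document}

\title{Symplectic criteria for elliptic curves at every level and every prime}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $E$ and $E'$ be elliptic curves over $\Q_\ell$ with isomorphic $N$-torsion modules. Each isomorphism raises the Weil pairing to a power $d\in(\Z/N\Z)^\times$, and we ask which powers occur. For $N$ an odd prime different from $\ell$, the answer is due to Freitas and Kraus, with a complement by Freitas, Kraus and S\'anchez-Rodr\'iguez. We give the answer for every integer $N$ and every prime $\ell$. This includes the powers of $2$, where there are up to four symplectic types instead of two, and in particular the $2^n$-torsion over $\Q_2$. For $N$ a power of $2$ and $\ell$ odd, the criteria hold over every finite extension of $\Q_\ell$.
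\end{abstract}

\maketitle

\part{Motivation and results}

\section{Introduction}

Let $N\geq 2$ and let $E$, $E'$ be elliptic curves over a field $K$ of characteristic zero, with absolute Galois group $G_K$. An \emph{$N$-congruence} is an isomorphism of $G_K$-modules $\phi:E[N]\to E'[N]$. Its \emph{power} $d(\phi)\in(\Z/N\Z)^\times$ is defined by comparing Weil pairings:
\[ e_N(\phi P,\phi Q)=e_N(P,Q)^{d(\phi)}. \]
The class of $d(\phi)$ modulo squares is the \emph{symplectic type} of $\phi$. We write $\D_N(E,E')$ for the set of powers of all $N$-congruences. When it is non-empty, it is a coset of the group $\D_N(E)=\D_N(E,E)$, which contains the squares.

For curves over $\Q$, the power of a congruence lies in the set $\D_N(E,E')$ computed over $\Q_\ell$, for each prime $\ell$. This set is all that the local Galois modules can tell us about the power. So we are led to the following problem.

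\medskip
\noindent{\bf Problem.} Given $N$-congruent elliptic curves $E$ and $E'$ over $\Q_\ell$, determine $\D_N(E,E')$.
\medskip

We say that a \emph{symplectic criterion exists} if $\D_N(E,E')\neq(\Z/N\Z)^\times$. The main theorem of Freitas and Kraus \cite{FK}, as completed in \cite{FKS}, solves the problem under three hypotheses: $N$ is prime, $N$ is odd, and $N\neq\ell$. We remove all three. By the Chinese remainder theorem, $\D_N(E,E')$ is the product of the sets $\D_{p^n}(E,E')$ over the prime powers $p^n$ exactly dividing $N$. It is therefore enough to treat $N=p^n\geq3$.

\begin{table}[htb]
\small
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|c|c|l|c|c|}\hline
$p$ & $\ell$ & {\sc Conditions} & {\sc Criterion} & {\sc Proof}\\ \hline
any & $\ell\neq p$ & $E$, $E'$ potentially multiplicative, $N\neq4$ & Theorem~\ref{T:tate} & \S\ref{S:triangular}\\
any & $\ell\neq p$ & $E$ has good reduction & Theorem~\ref{T:good} & \S\ref{S:good}\\
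any & $\ell\nmid 2pe$ & $e\geq3$, and $e=4$ if $p=3$ & Theorem~\ref{T:tame} & \S\ref{S:additive}\\ \hline
$2$ & $3$ & $3\mid e$ & Theorem~\ref{T:wild} & \S\ref{S:additive}\\
$2$ & any & $N=4$ or $8$ & Theorem~\ref{T:eight} & \S\ref{S:anyfield}\\
$2$ & $2$ & $N\geq16$, $v(j)<0$ & Theorem~\ref{T:tate} & \S\ref{S:triangular}\\
$2$ & $2$ & $N\geq16$, $v(j)=0$ & Theorem~\ref{T:ord} & \S\ref{S:triangular}\\
$2$ & $2$ & $N\geq16$, $v(j)>0$ & Theorem~\ref{T:ss} & \S\ref{S:ss}\\ \hline
odd & any & $E[p]$ not semisimple & Theorem~\ref{T:kummer} & \S\ref{S:anyfield}\\
odd & $\ell\neq p$, $\ell\mid 2e$ & $E[p]$ semisimple, $e\geq3$ & Theorem~\ref{T:FK} & \S\ref{S:additive}\\
odd & $p$ & $E[p]$ semisimple & Theorem~\ref{T:atp} & \S\ref{S:atp}\\ \hline
\end{tabular}
\medskip
\caption{The criteria at level $N=p^n\geq3$. Here $j$ is the $j$-invariant of $E$. A condition on the semistability defect $e$ includes the assumption that $E$ has potentially good reduction.}
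\label{Table}
\end{table}

\begin{theorem*}
Let $\ell$ and $p$ be any two primes, equal or not, and let $N=p^n\geq3$. Let $E$ and $E'$ be $N$-congruent elliptic curves over $\Q_\ell$. After exchanging the curves and taking a simultaneous quadratic twist if necessary, they satisfy a row of Table~\ref{Table}. The theorem named in that row determines $\D_N(E,E')$. In particular, it decides whether a symplectic criterion exists.
\end{theorem*}

This follows from the theorems of Section~\ref{S:list} and the case analysis in Section~\ref{S:complete}.

\subsection*{Earlier work and what is new}
The first criterion, for multiplicative reduction, is due to Kraus and Oesterl\'e \cite{KO}. Others appeared in \cite{HK,Fr,FNS} before the systematic study in \cite{FK}. The list in \cite{FK} omits the curves with multiplicative reduction and unramified $p$-torsion, and these are treated in \cite{FKS}. Global methods are developed in \cite{CF}, and local points on twists of $X(p)$ are studied in \cite{FM}. All of this concerns odd prime levels. The related question of when two $p^n$-torsion group schemes are isomorphic is considered by Studnia \cite{St}.

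For small composite levels there are explicit moduli spaces; see \cite{BD,Chen,Fre}. Theorem~\ref{T:eight} is a reformulation of Chen's equations for the twists of $X(8)$, and is not new in substance. We include a proof because we use its details later. The idea behind Theorems~\ref{T:kummer} and~\ref{T:good}, which is to descend by isogenies and then evaluate a Tate self-pairing, was used over finite fields by Castryck, Sot\'akov\'a and Vercauteren \cite{CSV}. Theorem~\ref{T:FK} rests on the computations of \cite{FK}. Theorems~\ref{T:kummer} and~\ref{T:atp}(1) are statements about level $p$, which we need in order to have a complete list.

The contribution of this paper is the treatment of all higher levels. Reduction modulo $p$ or modulo $8$ does not suffice, because a criterion may exist at level $p^n$ and at no smaller level, with $n$ arbitrarily large. The most delicate case is $\ell=p=2$, covered by Theorems~\ref{T:ord} and~\ref{T:ss}.

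\subsection*{Possible generalizations}
Theorems~\ref{T:eight}--\ref{T:wild} are proved over finite extensions of $\Q_\ell$. They solve the problem over all such fields when $N$ is a power of $2$ and $\ell$ is odd. We do not obtain a complete list over proper extensions of $\Q_\ell$ in the other cases.

\section{A complete list of local symplectic criteria}\label{S:list}

\subsection{Notation}
From now on $N=p^n\geq3$. Except in Theorem~\ref{T:eight}, \emph{the curves $E$ and $E'$ are assumed to be $N$-congruent over $K$}. We say that \emph{the type is $d$} when $\D_N(E,E')$ is the class of $d$ modulo squares.

We use four standard facts without comment. Restricting a congruence to a smaller level reduces its power. A simultaneous quadratic twist does not change $\D_N(E,E')$. An isogeny of degree prime to $N$ induces a congruence whose power is the degree. The square class of a unit modulo $N$ is determined modulo $p$ if $p$ is odd, and modulo $\min(N,8)$ if $p=2$.

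We write $c_4,c_6,\Delta,j$ for the invariants of any Weierstrass model of $E$, and add a prime for $E'$. The notation $x\sim y$ means that $x/y$ is a square. If $K$ is a finite extension of $\Q_\ell$, then $v$ is its normalized valuation and $k$ is the order of its residue field. If moreover $\ell\neq p$ and $E$ has potentially good reduction, inertia acts on $T_pE$ through a finite group $\Phi$, whose order $e$ is the semistability defect. The group $\Phi$ acts faithfully on $E[p^s]$ whenever $p^s\geq3$ \cite{ST}. It is cyclic of order $1,2,3,4$ or $6$, or non-abelian of order $12$ (for $\ell=3$) or of order $8$ or $24$ (for $\ell=2$).

\subsection{Two criteria over an arbitrary field}
Write $E:y^2=f(x)$, where $f$ is a monic cubic with roots $\theta_1,\theta_2,\theta_3$, and similarly for $E'$. Let $L=K[x]/(f)=K[\theta]$. An element $\mu\in L$ has components $\mu_i$, obtained by sending $\theta$ to $\theta_i$. Let $\partial=\frac{df}{dx}(\theta)$, so that $\Norm(\partial)\sim-\Delta$.

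A $2$-congruence $\iota$ is a Galois equivariant bijection $\theta_i\mapsto\theta_i'$. It defines $\lambda\in L^\times$ by
\[ \lambda_1=\frac{\theta_2'-\theta_3'}{\theta_2-\theta_3},\qquad \lambda_2=\frac{\theta_3'-\theta_1'}{\theta_3-\theta_1},\qquad \lambda_3=\frac{\theta_1'-\theta_2'}{\theta_1-\theta_2}. \]
For $\mu\in L^\times$ put $\mu^\flat=1$ if $\mu\in K$, and $\mu^\flat=-2\Tr_{L/K}(\mu/\partial)\,\mu$ otherwise. Finally, put
\[ \gamma_1=1,\qquad\gamma_3=-\Delta\partial,\qquad\gamma_5=\Delta,\qquad\gamma_7=-\partial. \]

\begin{theorem}[after Chen]\label{T:eight}
Let $K$ have characteristic zero, let $\iota$ be a $2$-congruence, and let $d\in\{1,3,5,7\}$.
\begin{enumerate}
\item The map $\iota$ extends to a $4$-congruence of power $d$ if and only if $\lambda=\Delta^{(d-1)/2}\mu^2$ for some $\mu\in L^\times$. In that case $\Norm(\lambda)\sim\Delta^{(d-1)/2}$ and $\Delta'\in\Delta^dK^{\times4}$.
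\item It extends to an $8$-congruence of power $d$ if and only if such a $\mu$ can be chosen with $\mu^\flat\sim\gamma_d$ in $L$.
\end{enumerate}
\end{theorem}

Thus $\D_4(E,E')$ and $\D_8(E,E')$ are found by a bounded number of square tests in $L$.

Now let $p$ be odd and suppose that $E[p]$ is not semisimple, so that it has exactly one stable line $C$. Let $R\in E/C$ generate the image of $E[p]$, and let $F=K(R)$. This field has degree dividing $p-1$ over $K$ and is the same for $E'$. Let $f_R$ be the function on $E/C$ with divisor $p(R)-p(O)$ and leading coefficient $1$ in the parameter $x/y$. Put $\tau(E)=f_R(-R)\in F^\times$.

\begin{theorem}\label{T:kummer}
Let $K$ have characteristic zero, let $p$ be odd, and suppose that $E[p]$ is not semisimple. There is a unique $u\in\F_p^\times$ with $\tau(E')\in\tau(E)^uF^{\times p}$, and the type is $u$.
\end{theorem}

\subsection{The case of potentially multiplicative reduction}

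\begin{theorem}\label{T:tate}
Let $K/\Q_\ell$ be finite. Suppose that $v(j),v(j')<0$, and let $q,q'$ be the Tate parameters.
\begin{enumerate}
\item If $c_6\sim c_6'$, then
$\D_N(E,E')=\{us^2 : u,s\in(\Z/N\Z)^\times,\ q'\in q^uK^{\times N}\}$.
\item Suppose that $p$ is odd, or that $\ell$ is odd and $8\mid N$. If $c_6\not\sim c_6'$, then no criterion exists.
\item If $K=\Q_2$ and $16\mid N$, then $c_6\sim c_6'$.
\end{enumerate}
\end{theorem}

For $\ell\neq p$ one may replace $q,q'$ by $j,j'$, since $qj$ and $q'j'$ are principal units.

\subsection{The case of good reduction}
Here $E'$ is allowed to have multiplicative reduction. Let $\delta\in\Z_p$ be the discriminant of a monic quadratic polynomial $P\in\Z_p[x]$, and let $U(\delta)\subset\Z_p^\times$ be the group of norms of units of $\Z_p[x]/(P)$. For odd $p$ it is $\Z_p^{\times2}$ if $p\mid\delta$, and $\Z_p^\times$ otherwise. For $p=2$ it contains $1+8\Z_2$, and evaluating the norm form modulo $8$ gives
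\[
\begin{array}{c|c|c|c|c|c}
\delta \bmod 32 & \text{odd},\ 4,\ 20 & 12,\ 16,\ 28 & 8 & 24 & 0\\ \hline
U(\delta)\bmod 8 & \{1,3,5,7\} & \{1,5\} & \{1,7\} & \{1,3\} & \{1\}
\end{array}
\]

\begin{theorem}\label{T:good}
Let $K/\Q_\ell$ be finite with $\ell\neq p$. Let $E$ have good reduction and trace of Frobenius $a$. Let $m\leq n$ be maximal such that Frobenius is a scalar on $E[p^m]$. If $p^{n-m}\leq2$, no criterion exists. Otherwise put $\delta=(a^2-4k)/p^{2m}$, and let $M=p$ for odd $p$ and $M=\min(8,2^{n-m})$ for $p=2$.
\begin{enumerate}
\item The group $\D_N(E)$ is the inverse image of $U(\delta)\bmod M$.
\item There are cyclic isogenies $E\to W$ and $E'\to W'$ of degree $p^m$ such that Frobenius is non-scalar on both $W[p]$ and $W'[p]$. For any such choice, $W$ and $W'$ are $M$-congruent, and $\D_N(E,E')=d\,\D_N(E)$ for any lift $d$ of an element of $\D_M(W,W')$.
\end{enumerate}
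\end{theorem}

For $p=2$, Theorem~\ref{T:eight} supplies $d$. For odd $p$, a criterion exists only if $p\mid\delta$. Then $W[p]$ is not semisimple and Theorem~\ref{T:kummer} supplies $d$.

\subsection{The case of additive potentially good reduction}

\begin{theorem}\label{T:tame}
Let $K/\Q_\ell$ be finite, with $e\in\{3,4,6\}$ and $\ell\nmid2pe$. If $p=3$, assume that $e=4$.
\begin{enumerate}
\item Let $k\equiv1\pmod e$. If $(p,e)=(2,4)$, then $\D_N(E,E')=\{d: d\equiv v(\Delta)v(\Delta')\bmod4\}$. Otherwise no criterion exists.
\item Let $k\equiv-1\pmod e$. Put $r=0$ if $v(\Delta)\equiv v(\Delta')\pmod{12}$, and $r=1$ if not.

For $e=3,6$, the type is $k^r$ if $c_6\sim c_6'$, and $3k^r$ if not.

For $e=4$, the type is $k^r$ if $\Delta\sim\Delta'$ (which always holds for $p=2$), and $2k^r$ if not.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{T:wild}
Let $K/\Q_3$ be finite, with $p=2$ and $3\mid e$. If $\Delta$ is a square, no criterion exists. Suppose that it is not. Both curves have models $y^2=x^3+a_2x^2+a_4x+a_6$ with $3\nmid v(a_6)$. For such models, the type is $1$ if $v(a_6)\,a_6\sim v(a_6')\,a_6'$, and $3$ if not.
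\end{theorem}

\begin{theorem}\label{T:FK}
Let $K=\Q_\ell$ and let $p\neq\ell$ be odd. Suppose that $e\geq3$, that $\ell\mid2e$, and that $E[p]$ is semisimple. Then $E'$ has potentially good reduction, and a criterion exists if and only if $G_K$ has non-abelian image in $\GL(E[p])$. In that case the type is the one at level $p$, given in \cite[Theorems 1, 2, 4 and 6--11]{FK} (after a quadratic twist if $e=6$).
\end{theorem}

\subsection{The case $\ell=p$}
For $p\geq5$, let $B$ be the Eisenstein series $E_{p+1}$, written as a polynomial in $E_4=c_4$ and $E_6=-c_6$. For $p=3$, let $B=\Delta$. When $B\neq0$, put $\tilde B=B/p^{v(B)}$.

\begin{theorem}\label{T:atp}
Let $K=\Q_p$ with $p$ odd, and suppose that $E[p]$ is semisimple.
\begin{enumerate}
\item Let $E[p]$ be irreducible. Put $\epsilon=1$ if $(v(\Delta)-v(\Delta'))/12\in\Z[1/p]$, and $\epsilon=-1$ if not. Then $BB'\neq0$ and the type is $\epsilon\tilde B\tilde B'$.
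\item Let $E[p]$ be reducible. If $E[N]$ is a direct sum of two stable cyclic subgroups, no criterion exists. Otherwise $E[N]$ has a maximal stable cyclic subgroup $C$ of order less than $N$. There is a unique stable cyclic subgroup $C'\subset E'$ of the same order with $C'[p]\simeq C[p]$. The type is that of $(E/C,E'/C')$ at level $p$, and Theorem~\ref{T:kummer} applies to this pair.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{T:ord}
Let $K=\Q_2$, $N=2^n\geq16$ and $v(j)=0$. Put $j_0=-15^3$ if $j\equiv1\pmod4$, and $j_0=255^3$ if $j\equiv3\pmod4$. Let $w=v(j-j_0)-2$.

A criterion exists if and only if $w\leq n-2$. In that case $r=(j'-j_0)/(j-j_0)$ is a unit, and $\D_N(E,E')$ is the set of $d$ such that
\[ d\equiv\begin{cases}5r \pmod 8&\text{if $w=0$ and $r\equiv3\pmod4$,}\\ r\pmod{\min(8,2^{n-w})}&\text{otherwise.}\end{cases} \]
\end{theorem}

\begin{theorem}\label{T:ss}
Let $K=\Q_2$, $N=2^n\geq16$ and $v(j)>0$. Then all $N$-congruences from $E$ to $E'$ have the same type, which is given as follows.
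\begin{enumerate}
\item If $E$ has a model $y^2=x(x^2+ax+b)$ with $b$ and $-\Delta$ both squares, the type is $1$.
\item If $\Delta$ is not a square and $E$ has no such model, then $\D_8(E,E')$ has a single element, and it is the type.
\item Suppose that $\Delta$ is a square, and let $F=K(E[2])$. Exactly one numbering of the $\theta_i'$ makes $\lambda_1,\lambda_2,\lambda_3$ squares in $F$. For some $i$, neither of $\pm\partial_i$ is a square in $F$. For any such $i$, let $W/F$ and $W'/F$ be the quotients of $E$ and $E'$ by $(\theta_i,0)$ and $(\theta_i',0)$. Then $\D_8(W,W')$ has a single element, and it is the type.
\end{enumerate}
In cases (2) and (3) this element is given by Theorem~\ref{T:eight}.
\end{theorem}

\part{The existence of symplectic criteria}

\section{Existence in terms of the image of Galois}

Let $K$ have characteristic zero, let $T=T_pE$, and let $G$ be the image of $G_K$ in $\GL(T)$. We shall often use the following fact. If $g\in\End T$ is not a scalar modulo $p$, then $T$ is free of rank one over $\Z_p[g]$. Hence the endomorphisms commuting with $g$ modulo $p^s$ are those in $\Z_p[g]+p^s\End T$.

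If $G$ acts on $E[N]$ by scalars, no criterion exists. Otherwise let $m<n$ be maximal such that $G$ is scalar modulo $p^m$. Choose an element $x+p^mg\in G$ with $x\in\Z_p$ and $g$ non-scalar modulo $p$. Let $h\leq n$ be maximal such that $G\subset\Z_p[g]+p^h\End T$. The next result extends \cite[Theorem 15]{FK} to all levels.

\begin{theorem}\label{T:exist}
Let $\delta=p^{2(n-h)}((\Tr g)^2-4\det g)$. Then $\D_N(E)$ is the image of $U(\delta)(1+p^{n-m}\Z_p)$ in $(\Z/N\Z)^\times$.
\end{theorem}

\begin{proof}
An endomorphism commuting with $G$ modulo $N$ commutes with $g$ modulo $p^{n-m}$. So it has the form $a+bg+p^{n-m}X$ with $a,b\in\Z_p$. The first and last terms commute with $G$ modulo $N$. The term $bg$ does so if and only if $p^{n-h}\mid b$, by the definition of $h$. The automorphism group of $E[N]$ is therefore the image of $\Z_p[p^{n-h}g]^\times(1+p^{n-m}\End T)$. Now take determinants.
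\end{proof}

\begin{corollary}\label{C:exist}
\begin{enumerate}
\item Suppose that the centre of $G$ contains an element of determinant $1$ and order $3$ (respectively $4$). Then $\D_N(E)$ is the image of $U(-3)$ (respectively $U(-4)$).
\item Suppose that $p$ is odd and $G$ is non-abelian modulo $p$, or that $p=2$, $\Delta$ is not a square and $G$ is non-abelian modulo $4$. Then $\D_N(E)$ is the group of squares.
\end{enumerate}
\end{corollary}

\begin{proof}
In (1), the given element has discriminant $-3$ or $-4$, so it is not a scalar modulo $p$. Taking it for $g$, we have $m=0$ and $h=n$. In (2) we have $m=0$, and $h=0$ if $p$ is odd. If $p=2$, choose $g\in G$ acting as a transposition on the points of order $2$. Its trace is even and $h\leq1$, so $4^n\mid\delta$. The table for $U(\delta)$ gives the result.
\end{proof}

\begin{lemma}\label{L:isog}
Let $\phi$ be a $p^n$-congruence, and let $C\subset E$ be a stable cyclic subgroup of order $p^s$ with $s<n$. Then $E/C$ and $E'/\phi(C)$ admit a $p^{n-s}$-congruence of power $d(\phi)$.
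\end{lemma}

\begin{proof}
Lift $\phi$ to a linear isomorphism $\tilde\phi:T\to T'$. The Tate modules of the quotients are lattices $T_1\supset T$ and $T_1'\supset T'$, and $\tilde\phi(T_1)=T_1'$. For $\sigma\in G_K$, the map $\sigma\tilde\phi-\tilde\phi\sigma$ sends $T$ into $p^nT'$, hence $T_1$ into $p^{n-s}T_1'$. The Weil pairings on $T_1$ and $T_1'$ are both $p^s$ times the pairings extended from $T$ and $T'$, so the power is unchanged.
\end{proof}

\part{Proof of the criteria}

\section{Proof of Theorems~\ref{T:eight} and~\ref{T:kummer}}\label{S:anyfield}

\subsection{Proof of Theorem~\ref{T:eight}}
Let $\nu_i$ be the nilpotent endomorphism of $E[2]$ whose image is generated by $(\theta_i,0)$. The $\nu_i$ form a basis of the module $\mathfrak s$ of trace zero endomorphisms, and $\nu_1+\nu_2+\nu_3=1$. By Shapiro's lemma, $H^1(K,\mathfrak s)=L^\times/L^{\times2}$.

Let $M=2$ or $4$, let $\phi$ be an $M$-congruence, and let $d$ be a lift of $d(\phi)$ modulo $2M$. The linear isomorphisms $E[2M]\to E'[2M]$ of power $d$ extending $\phi$ form a torsor under $1+M\mathfrak s$. Its class $o(\phi,d)\in L^\times/L^{\times2}$ is trivial exactly when $\phi$ extends to a congruence of power $d$. It is multiplicative under composition.

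Let $\omega\in\GL(T_2E)$ have order $3$. Then $\det(1+M\omega)\equiv1+M\pmod{2M}$. Modulo $2$, the element $\sigma\omega\sigma^{-1}-\omega$ is $0$ or $1$ according as $\sigma\in G_K$ fixes $\sqrt\Delta$ or not. Hence
\begin{equation}\label{E:shift}
o(\phi,d+M)=\Delta\cdot o(\phi,d).
\end{equation}

The class $o$ also makes sense in families. Over an open subset $S$ of an affine space, it is represented by a unit on $S\otimes L$. This unit is determined up to squares by the geometric monodromy around the boundary divisors and by its value at one rational point.

\emph{Step 1: level $4$.} Fix $E$. The elements $\lambda$ coming from pairs $(E',\iota)$ are exactly the units of $L$ in the plane $K+K\theta$, and $\lambda$ determines the pair. So we have a family over the complement of the three lines $\lambda_i=0$. Along $\lambda_1=0$ the roots $\theta_2'$ and $\theta_3'$ meet to first order. The reduction is of type $I_2$, and by the theory of the Tate curve the monodromy on $E'[4]$ is $1+2\nu_1$. The other two lines are similar, and $o(\iota,1)$ is trivial at $\lambda=1$. Thus $o(\iota,1)=\lambda$. With \eqref{E:shift} and the identity $\Delta'/\Delta=\Norm(\lambda)^2$, this proves (1).

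Step 1 also identifies, over the whole family, the torsor of extensions of $\iota$ of power $1$ with the torsor of square roots $\mu$ of $\lambda$. We write $\phi_\mu$ for the extension attached to $\mu$, normalized so that $\phi_1$ is the identity.

\emph{Step 2: level $8$, with $d=1,5$.} The condition $\mu^2\in K+K\theta$ defines a conic in the projective plane of $L$. Put
\begin{equation}\label{E:xi}
\xi=(X-Y\theta)^2-Y^2\partial .
\end{equation}
The duplication formula $4f(x)(x(2P)-\theta)=((x-\theta)^2-\partial)^2$ shows that $\xi$ lies on the conic. Since $1,\theta,\theta^2-\partial$ is a basis of $L$, the map $(X:Y)\mapsto\xi$ parametrizes it. So $\mu=u\xi$ with $u,X,Y\in K$.

Consider the family with coordinates $(u,X,Y)$. There is no monodromy along $u=0$, because the isomorphism class of $E'$ does not depend on $u$. The equation $\xi_i=0$ defines two distinct planes, on which the other two components of $\xi$ do not vanish. Along each of them the reduction is of type $I_4$, with monodromy $1+4\nu_i$ on $E'[8]$. The class $o(\phi_\mu,1)$ is trivial at $(1,1,0)$. Therefore $o(\phi_\mu,1)=\xi$.

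By Euler's formula, $\Tr(\mu/\partial)$ is the coefficient of $\theta^2$ in $\mu$, namely $-2uY^2$. Also $Y=0$ if and only if $\mu\in K$. In all cases, then, $\mu^\flat\sim\xi$. With \eqref{E:shift}, this proves (2) for $d=1,5$.

\emph{Step 3: level $8$, with $d=3,7$.} Let $E^\Delta$ be the twist with roots $\Delta\theta_i$. An odd permutation of the roots changes the sign of the twisting isomorphism $E\to E^\Delta$, and also the sign of $1+2\omega$ modulo $4$. Their composite is therefore a $4$-congruence $\phi_0$ of power $3$, defined over the space of all separable monic cubics (cf.\ \cite{BD}). Every $4$-congruence of power $3$ extending $\iota$ is $\phi_\mu\circ\phi_0$, where $\phi_\mu$ starts from $E^\Delta$ and $\mu^2=\lambda/\Delta$. Passing to $E^\Delta$ multiplies $\partial$ by a square. So it remains to show that $\gamma=o(\phi_0,3)$ equals $-\Delta\partial$.

The class $\gamma$ comes from the cocycle $\sigma\mapsto\operatorname{sgn}(\sigma)(1+2\omega)^{-1}\sigma(1+2\omega)\sigma^{-1}$ on $\GL(T_2E)$. This group is generated by the elements $1+2Z$ and by a copy of $S_3$ containing $\omega$. The cocycle is trivial on $S_3$, and sends $1+2Z$ to $1+4(Z\omega-\omega Z)$ modulo $8$. The commutators $Z\omega-\omega Z$ fill the submodule of $\mathfrak s$ spanned by $\nu_1+\nu_2$ and $\nu_2+\nu_3$. Hence $\Norm(\gamma)$ is a square, and $\gamma$ is non-trivial for the generic cubic over $\Q$, whose $2$-adic representation is surjective.

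The space of separable monic cubics with a marked root is the open subset of $\mathbb A^3_\Q$ where the irreducible polynomials $\partial$ and $\Delta/\partial^2$ are non-zero. So $\gamma=c\,\Delta^a\partial^b$ with $c\in\Q^\times$ and $a,b\in\{0,1\}$. Its norm is $c\,\Delta^a(-\Delta)^b$ up to squares, so $a=b$ and $c\sim(-1)^b$. As $\gamma$ is non-trivial, $\gamma=-\Delta\partial$. \qed

\subsection{Proof of Theorem~\ref{T:kummer}}
Let $\pi:E\to E/C$ be the quotient map and choose $Q\in E[p]$ with $\pi Q=R$. The divisor $\pi^*((R)-(O))$ has sum $pQ=O$. So it is the divisor of some $g\in F(E)$, which we can scale so that $g^p=f_R\circ\pi$.

The Weil pairing with $Q$ is defined by a function with divisor $\pi^*\hat\pi^*((Q)-(O))$. Since $\hat\pi^*((Q)-(O))$ is linearly equivalent to $(R)-(O)$, that function is $g$ times a $C$-invariant function. Hence $g(X+P)/g(X)=e_p(P,Q)$ for $P\in C$. For $\sigma\in G_F$ we have $Q-\sigma Q\in C$, and so
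\[ \sigma(g(-Q))/g(-Q)=e_p(Q-\sigma Q,Q)=e_p(Q,\sigma Q). \]
Thus $\sigma\mapsto e_p(Q,\sigma Q)$ is a Kummer cocycle for $\tau(E)=g(-Q)^p$.

Changing $Q$ by the elements of $C$ runs through all $p$-th roots of $\tau(E)$. If one of them were in $F$, the corresponding $Q$ would be fixed by $G_F$. Then $E[p]$ would split over $F$, hence over $K$ because $p\nmid[F:K]$. So $\tau(E)\notin F^{\times p}$.

Let $\phi$ be a $p$-congruence. The point $R'$ is the image of $a\phi(Q)$ for some $a\in\F_p^\times$. Comparing cocycles gives $\tau(E')\in\tau(E)^{a^2d(\phi)}F^{\times p}$, as required. \qed

\section{Proof of Theorem~\ref{T:good}}\label{S:good}

We may assume $m<n$. Write $\Frob=x+p^mg$ on $T$. Then $g$ has discriminant $\delta$ and $G\subset\Z_p[g]$. So the first assertion and part (1) follow from Theorem~\ref{T:exist} with $h=n$.

Suppose that $m\geq1$. Every cyclic subgroup $C$ of order $p^m$ is stable, and $E/C$ has Tate module $T_1=T+\Z_pp^{-m}t$ for a primitive vector $t\in T$. The operator $p^mg$ is nilpotent on $T_1/pT_1$. So Frobenius is a scalar there if and only if $p^{m-1}g$ preserves $T_1$, that is, if and only if $gt\in\Z_pt+pT$. The subgroups $C$ allowed in (2) are therefore those for which $t$ generates $T$ over $\Z_p[g]$. They exist, and the automorphisms of $E[N]$ given by $\Z_p[g]^\times$ permute them transitively.

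The same calculation applies to $E'$, and the condition obtained depends only on $E'[p^{m+1}]$. Hence, for any allowed $C$ and $C'$, some $N$-congruence $\phi$ maps $C$ to $C'$. This is trivially true for $m=0$. By Lemma~\ref{L:isog}, $\D_M(W,W')=d(\phi)\D_M(W)$.

The automorphisms of $W[M]$ are polynomials in Frobenius, so their determinants are norms from $\Z_p[g]$. Thus $\D_M(W)\subset U(\delta)\bmod M$, and (2) follows from (1). \qed

\section{Proof of Theorems~\ref{T:tame}, \ref{T:wild} and~\ref{T:FK}}\label{S:additive}

\subsection{Proof of Theorem~\ref{T:tame}}
A generator of $\Phi$ has trace $-1$, $0$ or $1$, which under our hypotheses is not $\pm2$ modulo $N$. So $E'$ has potentially good reduction, with the same $e$. Frobenius acts on the tame group $\Phi$ by raising to the power $k$.

If $k\equiv1\pmod e$, then $\Phi$ is central in $G$. By Corollary~\ref{C:exist}(1), no criterion exists unless $(p,e)=(2,4)$, in which case $\D_N(E)=\{d\equiv1\bmod4\}$. In that case $v(\Delta)$ is odd, and Theorem~\ref{T:eight}(1) gives $v(\Delta')\equiv d(\phi)v(\Delta)\pmod4$. This proves (1).

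If $k\equiv-1\pmod e$, Corollary~\ref{C:exist}(2) applies. (For $p=2$, the image modulo $2$ is $S_3$ when $e=3,6$, and $v(\Delta)$ is odd when $e=4$.) It therefore suffices to construct one congruence of the stated power.

Let $e=3$ or $6$. Write $E:y^2=x^3+ax+b$ with $b=-54c_6$. Then $3v(a)>2v(b)=v(\Delta)$. Choose $u$ with $u^6=b$. Reducing $(x/u^2,y/u^3)$ identifies $E[N]$, with its pairing, with the $N$-torsion of $\Ebar:Y^2=X^3+1$. An element $\sigma\in G_K$ then acts by
\[ (X,Y)\mapsto(\zeta^2\sigma X,\zeta^3\sigma Y),\qquad \zeta=\text{the residue of }\sigma(u)/u. \]
So this module with pairing depends only on $b$ modulo $K^{\times6}$; call it $V_b$. The $k$-power Frobenius endomorphism of $\Ebar$ gives an isomorphism $V_b\to V_{b^k}$ of power $k$. The $3$-isogeny from $y^2=x^3+b$ to $y^2=x^3-27b$ gives an isomorphism $V_b\to V_{-27b}$ of power $3$.

Now $v(b')\equiv k^rv(b)\pmod6$, every unit is a cube, and $-3$ is not a square. So modulo $K^{\times6}$ we have $b'=b^{k^r}$ if $b\sim b'$, and $b'=-27b^{k^r}$ if not. This gives the required congruence.

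For $e=4$ the Kodaira type is III or III$^*$, and there is a model $y^2=x(x^2+ax+b)$ with $2v(a)>v(b)$. Then $v(\Delta)=3v(b)$ and $\Delta\sim-b$. The same argument works with $u^4=b$, the curve $Y^2=X^3+X$, and the $2$-isogeny replacing $b$ by $-4b$. Indeed, $-4$ is not a square and every square unit is a fourth power. If $p=2$, then $E[2]\simeq E'[2]$ forces $\Delta\sim\Delta'$, and the $2$-isogeny is not used. \qed

\subsection{Proof of Theorem~\ref{T:wild}}
Wild inertia acts through a normal subgroup of $G$ of order $3$, which permutes the $\theta_i$ cyclically. If $\Delta$ is a square, this subgroup is central modulo $2$, hence central. Corollary~\ref{C:exist}(1) then shows that no criterion exists.

Suppose that $\Delta$ is not a square, and let $\phi$ have power $d$. The algebra $L$ is a totally ramified cubic field. For $\sigma$ in wild inertia and any $y\neq0$ we have $v(\sigma y-y)>v(y)$. Taking $y=X-Y\theta_1$ gives $v(Y^2\partial)>2v(X-Y\theta)$. So the element $\xi\sim\mu^\flat$ of \eqref{E:xi} is a square in $L$. The norms of $\gamma_5$ and $\gamma_7$ are not squares. By Theorem~\ref{T:eight}, $d\equiv1$ or $3$ modulo $\min(N,8)$, and $d\equiv1$ if and only if $\Norm(\lambda)$ is a square.

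Translate $x$ by an element of $K$ closest to $\theta$. Then $s=v_L(\theta)=v(a_6)$ is prime to $3$. Do the same for $E'$. Identify $L$ with $K(\theta_2)=K(\theta_2')$, let $\varpi$ be a uniformizer, and choose $\sigma$ in wild inertia with $\sigma\theta_2=\theta_3$. Up to principal units,
\[ \theta_3-\theta_2= s\,\theta_2\,(\sigma\varpi/\varpi-1),\qquad \theta_3'-\theta_2'= s'\,\theta_2'\,(\sigma\varpi/\varpi-1). \]
Hence $\lambda_1=s'\theta_2'/(s\theta_2)$ up to a principal unit. Multiplying the three conjugates gives $\Norm(\lambda)\sim s'a_6'/(sa_6)$. \qed

\subsection{Proof of Theorem~\ref{T:FK}}
If $E'$ were potentially multiplicative, then $e\geq3$ would give a non-trivial unipotent element acting on the reducible module $E'[p]$. This contradicts semisimplicity.

If $G$ is non-abelian modulo $p$, the type is unique by Corollary~\ref{C:exist}(2). It can be read at level $p$, where the theorems of \cite{FK} apply. Otherwise $G$ is abelian, because its commutators lie in $\Phi$, which acts faithfully on $E[p]$. Then $\Phi$ is cyclic of order $3$, $4$ or $6$, and $p\nmid e$ by semisimplicity. By Corollary~\ref{C:exist}(1), no criterion exists. \qed

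\section{Proof of Theorems~\ref{T:tate} and~\ref{T:ord}}\label{S:triangular}

\subsection{Triangular representations}
Let $\chi$ be the $p$-adic cyclotomic character. Suppose that, in bases with the same Weil pairing, $G_K$ acts on $T_pE$ and $T_pE'$ by
\[ \psi\begin{pmatrix}\chi\psi^{-2}&\kappa\\0&1\end{pmatrix}\qquad\text{and}\qquad\psi'\begin{pmatrix}\chi\psi'^{-2}&\kappa'\\0&1\end{pmatrix}. \]
Put $\eta=\psi'/\psi$. If $(\phi_{ab})$ is the matrix of an $N$-congruence, the lower row of the commutation relation reads
\begin{equation}\label{E:lower}
\phi_{21}(\chi\psi^{-2}-\eta)\equiv0,\qquad \phi_{21}\kappa\equiv\phi_{22}(\eta-1)\pmod N.
\end{equation}

\begin{lemma}\label{L:triangular}
If $\psi=\psi'$, then $\D_N(E,E')$ consists of the products $us^2$ of units such that $[\kappa']=u[\kappa]$ in $H^1(K,(\Z/N\Z)(\chi\psi^{-2}))$.
\end{lemma}

\begin{proof}
The upper right entry of the relation is $\phi_{11}\kappa-\phi_{22}\kappa'\equiv\phi_{12}(\chi\psi^{-2}-1)$. So each such $u$ is the power of an upper triangular congruence with diagonal $(u,1)$.

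Conversely, let $\phi$ be a congruence. If $\phi_{21}$ is a unit, \eqref{E:lower} shows that both actions are scalar modulo $N$, and the claim is clear. Otherwise $\phi_{22}$ is a unit. From $\phi_{21}\kappa\equiv0$ and $\phi_{11}[\kappa]=\phi_{22}[\kappa']$ we get $\det(\phi)[\kappa]=\phi_{22}^2[\kappa']$.
\end{proof}

If $v(j)<0$, then $T_pE$ has the above form. Here $\psi$ is the character of $K(\sqrt{-c_6})$ and $[\kappa]$ is the Kummer class of $q$ \cite[Chapter V]{Si}.

If $K=\Q_2$, $p=2$ and $v(j)=0$, then $E$ is a quadratic twist of
\begin{equation}\label{E:ordmodel}
y^2+xy=x^3-\frac{36x+1}{j-1728}.
\end{equation}
This model reduces to the ordinary curve $\Ebar:y^2+xy=x^3+1$, whose trace of Frobenius is $-1$. So $T_2E$ again has the above form. Now $\psi$ is the twisting character times the unramified character sending Frobenius to the unit root $\alpha$ of $x^2+x+2$. Note that $\alpha\equiv5\pmod8$.

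We also recall that, when all $\theta_i$ lie in $K$,
\begin{equation}\label{E:disc}
\text{the quotient of $E$ by $(\theta_i,0)$ has discriminant in }\partial_iK^{\times4}.
\end{equation}
Indeed, the standard model of the quotient by $(\theta_1,0)$ has discriminant $2^8\partial_1(\theta_2-\theta_3)^4$.

\begin{lemma}\label{L:twosquares}
Let $K=\Q_2$. If all $\theta_i$ lie in $K$ and $\partial_1,\partial_2$ are squares, then $v(j)\leq0$.
\end{lemma}

\begin{proof}
Write $\partial_1=x^2(\theta_1-\theta_2)^2$ and $\partial_2=y^2(\theta_1-\theta_2)^2$. Then $x^2+y^2=1$, so one of $x,y$ is a unit and the other is divisible by $4$. The claim follows from $j=2^8(1-x^2y^2)^3/(xy)^4$.
\end{proof}

\begin{lemma}\label{L:sign}
Let $K=\Q_2$ and $16\mid N$. Then $v(j)$ and $v(j')$ are both positive, both zero or both negative. In the last two cases $\psi=\psi'$.
\end{lemma}

\begin{proof}
By symmetry we may assume $v(j)\leq0$. Then $E'$ has a stable cyclic subgroup $C$ of order $16$, because $E$ does. The quotients of $E'$ by $C[2]$, $C[4]$ and $C[8]$ each have two rational $2$-isogenies, hence full $2$-torsion. By \eqref{E:disc}, Lemma~\ref{L:twosquares} applies to $E'/C[4]$. Potentially supersingular reduction is invariant under isogeny, so $v(j')\leq0$.

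We can now use \eqref{E:lower}. On inertia, $\psi^2=1$, $\eta=\pm1$ and $\chi$ is surjective. An element of inertia with $\chi=5$ gives $4\phi_{21}\equiv0\pmod N$. So $4\mid\phi_{21}$, $\phi_{22}$ is odd, and $\eta\equiv1\pmod4$. In particular $\eta$ is trivial on inertia. An element of inertia with $\chi=-1$ now gives $8\mid\phi_{21}$, so $\eta\equiv1\pmod8$. Since $\alpha\equiv5\pmod8$, the description of $\psi$ above shows that $\psi=\psi'$ and that the curves have the same kind of reduction.
\end{proof}

\subsection{Proof of Theorem~\ref{T:tate}}
Part (1) is Lemma~\ref{L:triangular}, and part (3) follows from Lemma~\ref{L:sign}.

In part (2), choose $\sigma$ with $\eta(\sigma)=-1$. Then $\phi_{21}\kappa(\sigma)\equiv-2\phi_{22}$ by \eqref{E:lower}. As $\phi_{21}$ and $\phi_{22}$ are not both divisible by $p$, there are two cases.

If $\phi_{21}$ is a unit, then $\chi\equiv\eta$ and $\kappa$ is a multiple of $\chi-1$ modulo $N$. So $q\in K^{\times N}$.

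Otherwise $p=2$ and $\phi_{21}\equiv2\pmod4$. As $8\mid N$, we get $\chi\equiv\eta\pmod4$. Since $\ell$ is odd, $\eta$ is unramified and $k\equiv3\pmod4$. On inertia $2\kappa\equiv0$, so $N\mid2v(q)$. The squares of units are $N$-th powers, hence $q^2\in K^{\times N}$.

In both cases $q^u\in qK^{\times N}$ for every $u$ prime to $N$. Part (1), applied to the pair $(E,E)$, shows that no criterion exists. \qed

\subsection{Proof of Theorem~\ref{T:ord}}
By Lemma~\ref{L:sign}, after a simultaneous twist both curves are of the form \eqref{E:ordmodel}. Let $R$ be the ring of Witt vectors of $\overline\F_2$, and fix a generator of $T_2\Ebar$. We use Serre--Tate theory \cite{Katz}, \cite[Appendix]{Me} in the following form. The lifts of $\Ebar$ to $R$ are classified by a parameter $q\in1+2R$. The restriction of $[\kappa]$ to inertia is the Kummer class of $q$. The value $q=1$ gives the canonical lift.

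The family \eqref{E:ordmodel} is also a universal deformation of $\Ebar$. Hence $j=J(q)$, where $J\in R[[q-1]]$ has a unit as linear coefficient. The canonical lift has complex multiplication of discriminant $-7$, so $J(1)=-15^3$. The lift with $q=-1$ is $2$-isogenous to it and has a different $j$-invariant. So it has discriminant $-28$, and $J(-1)=255^3$.

By inflation and restriction, $H=H^1(\Q_2,\Z_2(\chi\psi^{-2}))$ is the subgroup of the $2$-adic completion of $R[1/2]^\times$ on which Frobenius acts as the power $\alpha^2$. Its elements have valuation $0$, since $\alpha^2\neq1$. They are $\pm1$ modulo $4$, since Frobenius fixes them modulo $4$. Choose $\Omega\in R^\times$ with $\Frob(\Omega)=\alpha^2\Omega$. Then
\[ H=\{\epsilon\exp(4\Omega x):\epsilon=\pm1,\ x\in\Z_2\}. \]
Let $(\epsilon,x)$ and $(\epsilon',x')$ correspond to $E$ and $E'$. The group $H/H^N$ injects into the cohomology group of Lemma~\ref{L:triangular}. So $\epsilon=\epsilon'$, and $\D_N(E,E')$ consists of the $us^2$ with $x'\equiv ux\pmod N$. Thus a criterion exists if and only if $v(x)\leq n-2$. In that case $v(x')=v(x)$, and the powers are the $d\equiv x'/x$ modulo $\min(8,2^{n-v(x)})$.

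It remains to express this in terms of $j$. We have $\exp(4y)-1\in4y(1+2y+8R)$ for $y\in R$. Expanding $J$ at $\epsilon$ gives units $b,c\in R^\times$, independent of $x$, with
\[ j-J(\epsilon)\in4cx\,(1+2bx+8R). \]
So $J(\epsilon)=j_0$ and $v(x)=w$. When a criterion exists,
\[ r\equiv\frac{x'}{x}\left(1+\frac{2b(x'-x)}{1+2bx}\right)\pmod{8R}. \]
If $w\geq1$ or $r\equiv1\pmod4$, then $4\mid x'-x$ and the bracket is $1$ modulo $8$. Otherwise the bracket is $1$ modulo $4$ but not modulo $8$. It is congruent to $rx/x'\in\Z_2$, so it is $5$ modulo $8$. \qed

\section{Proof of Theorem~\ref{T:atp}}\label{S:atp}

Inertia never acts by scalars on the $p$-torsion of a curve over $\Q_p$, because the determinant maps it onto $\F_p^\times$.

\subsection{The reducible case}
By this remark, the $p$-torsion of a curve over $\Q_p$ has at most two stable lines, and they are not isomorphic. Let $C\neq0$ be a stable cyclic $p$-subgroup of $E$. The stable cyclic groups containing $C$ with index $p$ correspond to the stable lines of $(E/C)[p]$ other than the image of $E[p]$. So there is at most one, and $C$ is determined by its order and by the module $C[p]$.

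If both stable lines of $E[p]$ extend to order $N$, then $E[N]$ splits and its diagonal automorphisms have all determinants. Otherwise there is a maximal $C$ of order less than $N$. Then $(E/C)[p]$ has exactly one stable line, so it is not semisimple. Every $N$-congruence maps $C$ to $C'$, and Lemma~\ref{L:isog} gives (2).

\subsection{The irreducible case}
We use leading terms, as in \cite[\S1]{Se}. Let $[x]$ be the class of $x\in\overline\Q_p^\times$ in the graded ring $\bigoplus_{r\in\Q}\{v\geq r\}/\{v>r\}$, which has characteristic $p$. Inertia acts on the part of degree $r$ through a character, which is trivial exactly when $r\in\Z[1/p]$. The non-zero homogeneous Galois invariants are the elements $a[p]^r$ with $a\in\F_p^\times$ and $r\in\Z[1/p]$. We call $a$ the \emph{coefficient} of such an element.

As $E[p]$ is irreducible, $E$ has potentially supersingular reduction. Choose a model with good reduction over an extension, with formal parameter $t$. Its invariant differential is $u$ times that of $E$, where $v(u)=v(\Delta)/12$. The valuations $v(t(P))$ define a stable filtration of $E[p]$, so they all equal $1/(p^2-1)$ for $P\neq O$. The map $z(P)=[t(P)/u]$, with $z(O)=0$, is additive and injective. It does not depend on the good model, so it is Galois equivariant. Its values have degree $r=1/(p^2-1)-v(\Delta)/12$.

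Let $\langle P,Q\rangle$ be the class of $e_p(P,Q)-1$ in degree $1/(p-1)$. This is an alternating form, whose non-zero values have $(p-1)$-th power $-[p]$. Another non-zero alternating form is $\Omega(P,Q)=z(P)z(Q)^p-z(P)^pz(Q)$. So $\langle\,,\rangle=\beta\Omega$ for a homogeneous Galois invariant $\beta$.

Let $\phi$ be a $p$-congruence. Since $\Omega\neq0$, there are unique homogeneous $A_0,A_1$ with $z'\circ\phi=A_0z+A_1z^p$. They are Galois invariant, of degrees $r'-r$ and $r'-pr$. These degrees are not both in $\Z[1/p]$, since otherwise $(p-1)r\in\Z[1/p]$ and inertia would act by scalars. Hence $A_1=0$ if $\epsilon=1$, and $A_0=0$ if $\epsilon=-1$. Then $\Omega'(\phi P,\phi Q)$ is $A_0^{p+1}\Omega(P,Q)$ or $A_1^{p+1}\Omega(P,Q)^p$ respectively, and
\[ d(\phi)=A_0^{p+1}\beta'/\beta\qquad\text{or}\qquad d(\phi)=-[p]A_1^{p+1}\beta'/\beta^p. \]
So $d(\phi)$ is, up to squares, $\epsilon$ times the coefficient of $\beta'/\beta$.

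To compute this, write $\beta=[u]^{p+1}\beta_0$ with $\beta_0\in\overline\F_p^\times$. On the finite flat group scheme $E[p]$, the function $e_p-1$ is an integral polynomial $c(t_1,t_2)$ of degree less than $p^2$ in each variable. Choose $\varpi$ of valuation $1/(p^2-1)$. The $p^2$ numbers $t(P)/\varpi$ have distinct residues, and $\varpi^{-p-1}c(\varpi X,\varpi Y)$ takes integral values at all pairs of them. By Lagrange interpolation, this polynomial is integral and reduces to $\beta_0(XY^p-X^pY)$. Therefore the Weil pairing on the special fibre $\Ebar[p]$ is
\[ 1+\beta_0(t_1t_2^p-t_1^pt_2)+\text{terms of higher degree}. \]
In particular $\beta_0$ depends only on $\Ebar$ and its differential, and has weight $p+1$ (compare \cite{Katz2}).

For $p=3$ there is only one supersingular curve over $\overline\F_3$. So $\beta^3/[\Delta]$ is the same for $E$ and $E'$, which gives the result.

For $p\geq5$, choose an isogeny $\pi:\Ebar\to\Ebar'$ of degree prime to $p$. It lifts to an isogeny with source $E$, which is an isomorphism on formal groups and raises the Weil pairing to the power $\deg\pi$. Hence $\beta_0(\Ebar',\omega)=\deg\pi\cdot\beta_0(\Ebar,\pi^*\omega)$ for a non-zero differential $\omega$ on $\Ebar'$. By a theorem of Robert \cite{Ro} (see also \cite[\S7]{Ed}), $E_{p+1}$ does not vanish on supersingular curves and satisfies this same relation. So $B\neq0$, and $\beta/[B]$ is the same for both curves. The coefficient of $\beta'/\beta$ is thus $\tilde B'/\tilde B$. \qed

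\section{Proof of Theorem~\ref{T:ss}}\label{S:ss}

In this section $K=\Q_2$. By Lemma~\ref{L:sign}, $v(j')>0$. For $t\in K^\times$ put $w=1+it$ and $\bar w=1-it$, where $i^2=-1$, and let
\[ E_t:y^2=x(x-w^2)(x-\bar w^2),\qquad j(E_t)=-\frac{16(t^4-14t^2+1)^3}{t^2(1+t^2)^4}. \]

\begin{lemma}\label{L:special}
Let $F/\Q_2$ have odd degree, and let $E/F$ have non-square discriminant. If the image of $G_F$ in $\GL(E[4])$ is abelian, then $\Delta\sim-1$. For $F=\Q_2$, this image is abelian if and only if $E$ is as in Theorem~\ref{T:ss}(1), and then $E$ is a quadratic twist of some $E_t$.
\end{lemma}

\begin{proof}
The image is abelian if and only if $E[4]$ has a Galois automorphism inducing a transposition of the $\theta_i$. Indeed, an abelian image contains such a map, and the commutant of such a map is commutative. An equivariant transposition fixes a rational root, which we take to be $\theta_1=0$. With $b=\theta_2\theta_3$, it has $\lambda_1=-1$ and $\lambda_2=\theta_2^2/b$. Since $-1$ is not a square in $F$, Theorem~\ref{T:eight}(1) shows that it extends to $E[4]$ if and only if $\Delta\sim-1$ and $b$ is a square in $F(i)$. The last condition means $b\sim\pm1$.

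Let $F=\Q_2$. When $\Delta\sim-1$, the element $b$ is a norm from $\Q_2(i)$ and $-1$ is not, so the condition becomes $b\sim1$. Then $\theta_2/\sqrt b$ has norm $1$. By Hilbert's Theorem 90, $\theta_2\in\Q_2^\times w^2$ for some $w\in\Q_2(i)$. As $\theta_2\notin\Q_2$, we can take $w=1+it$ with $t\neq0$.
\end{proof}

Part (2) of the theorem follows at once from Lemma~\ref{L:special} and Corollary~\ref{C:exist}(2).

\subsection{Proof of part (3)}
The field $F$ has degree $1$ or $3$, so $x^2+y^2+z^2$ is anisotropic over $F$. The differences $\theta_1-\theta_2$, $\theta_2-\theta_3$, $\theta_3-\theta_1$ have sum zero, so they are not all in one square class. It follows that no non-trivial permutation of the $\theta_i$ has all its $\lambda_i$ square. For a $3$-cycle the $\lambda_i$ are the ratios of these differences, and for a transposition one of them is $-1$.

So at most one numbering of the $\theta_i'$ has the stated property. By Theorem~\ref{T:eight}(1), every $N$-congruence $\phi$ induces such a numbering.

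Suppose that $\partial_i\sim\pm1$ in $F$ for all $i$. Their product is $\sim-1$, and by the above they are not all $\sim-1$. So exactly two are squares. Then they are not permuted transitively, and $F=\Q_2$. This contradicts Lemma~\ref{L:twosquares}.

Now take $i$ with $\partial_i\not\sim\pm1$. By \eqref{E:disc}, Lemma~\ref{L:special} and Corollary~\ref{C:exist}(2), the group $\D_8(W)$ is trivial. By Lemma~\ref{L:isog}, $\D_8(W,W')$ contains $d(\phi)$. This proves (3).

\subsection{Proof of part (1)}
After a simultaneous twist, $E=E_t$. By Lemma~\ref{L:special}, $E'$ has roots $0,Dw'^2,D\bar w'^2$, with $D\in K^\times$ and $w'=1+it'$. Since $v(j),v(j')>0$, the formula for $j(E_t)$ gives $|v(t)|,|v(t')|\leq1$. If $v(t)=0$ then $v(1+t^2)=1$, and if $v(t)=\pm1$ then $1+t^2\sim5$. In both cases
\begin{equation}\label{E:nonsq}
v(1+t^2)\leq1,\qquad1+t^2\not\sim\pm1,\qquad t(1+t^2)\not\sim\pm1.
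\end{equation}
The quotient of $E_t$ by $(0,0)$ is $W:y^2=x(x+1)(x-t^2)$. So $E_t$ has exactly two stable cyclic subgroups of order $4$. By \eqref{E:disc}, the discriminants of the corresponding quotients form the set
\[ S_t=\{1+t^2,\ t^2(1+t^2)\}\subset K^\times/K^{\times4}. \]
Let $\phi$ be a $16$-congruence of power $d$. We must show that $d\equiv1\pmod8$.

\emph{Step 1: the consequences of level $8$.} Changing the sign of $t'$ if needed, $\phi$ sends $\theta_2=w^2$ to $Dw'^2$. Then $\lambda_2=D(\bar w'/\bar w)^2$ is a square in $K(i)$ by Theorem~\ref{T:eight}(1), so $D\sim\pm1$. Since $-w'^2=t'^2(1-i/t')^2$, we may replace $t'$ by $-1/t'$ if needed and assume $D=1$. Now
\[ \lambda_1=t'/t,\qquad\lambda_2=(\bar w'/\bar w)^2,\qquad\partial_1=(1+t^2)^2,\qquad\partial_2=4itw^2. \]
The first component of each $\gamma_d$ is $\sim\pm1$. Let $\mu$ be given by Theorem~\ref{T:eight}(2). Multiplying it by an element of $K^\times$ does not change the square class of $\mu^\flat$.

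If $d\equiv1\pmod4$, we can write $t'=ts^2$ and $(\mu_1,\mu_2)=(s,\bar w'/\bar w)$. Then
\[ -2\Tr(\mu/\partial)=(1-s)^2/(1+t^2)^2. \]
So $s=1$, or the first component of $\mu^\flat$ is $\sim s$. Either way $s\sim\pm1$, and $t'/t\in K^{\times4}$.

If $d\equiv3\pmod4$, we can write $t'=-ts^2$ and $(\mu_1,\mu_2)=(s,i\bar w'/\bar w)$. Then
\[ -2\Tr(\mu/\partial)=-(1+ts)^2/\bigl(t(1+t^2)^2\bigr). \]
In the same way $ts\sim\pm1$, and $-tt'\in K^{\times4}$.

These fourth powers have valuation between $-2$ and $2$, so they lie in $1+16\Z_2$.

\emph{Step 2: $d\equiv1\pmod4$.} Suppose not. Then $(tt')^2\in1+32\Z_2$, so $t^2(1+t'^2)\in(1+t^2)(1+16\Z_2)$ by \eqref{E:nonsq}. Hence $S_{t'}=S_t$. On the other hand, Lemma~\ref{L:isog} gives $4$-congruences of power $3$ between the quotients of $E$ and of $E'$ by their stable cyclic subgroups of order $4$. By Theorem~\ref{T:eight}(1), $(1+t^2)^3\in S_{t'}=S_t$. So $1+t^2$ or $t(1+t^2)$ is $\sim\pm1$, contrary to \eqref{E:nonsq}.

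We conclude that $t'=ts_1^2$ with $s_1\in1+8\Z_2$.

\emph{Step 3: comparison of the two representations.} We claim that there is a linear isomorphism $E[16]\simeq E'[16]$ preserving the Weil pairing, under which the Galois actions $\rho$ and $\rho'$ satisfy
\begin{equation}\label{E:close}
\rho'(\sigma)\in\{\rho(\sigma),\ (1+8\nu_1)\rho(\sigma)\}\qquad\text{for all }\sigma\in G_K.
\end{equation}

Consider the family $E_{ts^2}$ over the $s$-line, with $0$ and the four roots $s_0$ of $1+t^2s^4$ removed. The element $\mu$ with $\mu_1=s$ and $\mu_2=(1-its^2)/\bar w$ gives a $4$-congruence $\phi_\mu$ from $E$ to this family, equal to the identity at $s=1$. Its linear extensions to the $16$-torsion that preserve the pairing form a torsor under
\[ \Gamma=\ker\bigl(\SL(E[16])\to\SL(E[4])\bigr), \]
an abelian group of exponent $4$. Let $Z$ be the quotient of this torsor by the Galois invariant element $1+8\nu_1$. It has a rational point above $s=1$, and the claim follows if it has one above $s_1$.

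At each of the five points removed, the family has type $I_4$. The square of the local monodromy is $1+8\nu_1$ at $0$. It is $1+8\nu_2$ at both roots of $1-its^2$, and $1+8\nu_3$ at both roots of $1+its^2$. So a character $\Gamma\to\Z/4\Z$ trivial on $1+8\nu_1$ takes an even value on the monodromy at $0$, and values of equal parity at $s_0$ and $-s_0$. By Kummer theory, $Z$ is split over $\overline K$ by adjoining
\[ s^{1/2},\qquad\Bigl(\frac{s-s_0}{1-s_0}\Bigr)^{1/2},\qquad\Bigl(\frac{1\pm its^2}{1\pm it}\Bigr)^{1/4}. \]

The series $(1+x)^{1/2}$ converges for $v(x)>2$, and $(1+x)^{1/4}$ converges for $v(x)>3$. We have $1-s_0^2=\pm(1\pm it)/(it)$, which has valuation at most $1/2$, and so $v(1-s_0)\leq1/2$. On the closed disc $v(s-1)\geq3$, the three radicands are therefore $1+x$ with $v(x)$ at least $3$, $5/2$ and $7/2$ respectively. So all these roots are analytic on the disc, and $Z$ splits there after a finite extension of $K$.

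The analytic section through the rational point above $s=1$ is unique, hence defined over $K$. Its value at $s_1$ proves the claim.

\emph{Step 4: $d\equiv1\pmod8$.} Choose $g\in G$ that is non-trivial modulo $2$, so that $g\equiv1+\nu_1\pmod2$. As $G$ is abelian modulo $4$, each $\sigma\in G_{K(i)}$ acts on $T_2E$ as $a+2bg+4X$, with $a,b\in\Z_2$ and $X\in\End T_2E$.

For some $\sigma$, the endomorphism $X$ does not preserve the line $\ker\nu_1$ of $E[2]$. Otherwise every such $X$ would preserve the lattice $T_2W$. Since $g$ is trivial on $W[2]$, the group $G_{K(i)}$ would act on $W[4]$ by scalars. Then all curves $2$-isogenous to $W$ would have full $2$-torsion over $K(i)$, and $1+t^2$ would be a square in $K(i)$. This contradicts \eqref{E:nonsq}.

Fix such a $\sigma$. Then $gX-Xg$ does not kill $\ker\nu_1$, so it is neither $0$ nor $\nu_1$ modulo $2$.

Use Step 3 to regard $\phi$ as an element of $\GL(E[16])$ of determinant $d$. By \eqref{E:close} it commutes with $g$ modulo $8$, so $\phi\equiv x+yg\pmod8$ with $x,y\in\Z$. Since $\rho(\sigma)\equiv1\pmod2$,
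\[ \phi\rho(\sigma)-\rho(\sigma)\phi\equiv4y(gX-Xg)\pmod{16}. \]
By \eqref{E:close}, the left side is $0$ or $8\nu_1$. Hence $4\mid y$, and $x$ is odd. As $\Tr g$ is even,
\[ d\equiv x^2+xy\Tr g+y^2\det g\equiv1\pmod8. \]
This completes the proof of Theorem~\ref{T:ss}. \qed

\section{The completeness of Table~\ref{Table}}\label{S:complete}

\begin{proof}[Proof of the Main Theorem]
It remains to check that some row always applies. If $p$ is odd, Theorems~\ref{T:kummer} and~\ref{T:atp} cover the cases where $E[p]$ is not semisimple or $\ell=p$. If $p=2$, Theorem~\ref{T:eight} covers $N\leq8$. For $\ell=p=2$ and $N\geq16$, Lemma~\ref{L:sign} shows that one of Theorems~\ref{T:tate}, \ref{T:ord} and~\ref{T:ss} applies.

So assume that $\ell\neq p$, that $N\neq4$, and that $E[p]$ is semisimple if $p$ is odd. If both curves are potentially multiplicative, Theorem~\ref{T:tate} applies. Otherwise, exchanging the curves if needed, $E$ has potentially good reduction. If $e\leq2$, a quadratic twist of $E$ has good reduction and Theorem~\ref{T:good} applies.

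Let $e\geq3$. If $\ell\nmid2e$, then $e\in\{3,4,6\}$ and Theorem~\ref{T:tame} applies. The case $p=3$, $3\mid e$ is excluded here, because a normal subgroup of order $3$ in the image prevents $E[3]$ from being semisimple. If $\ell\mid2e$ and $p$ is odd, Theorem~\ref{T:FK} applies. If $\ell\mid2e$ and $p=2$, then $\ell=3$ divides $e$ and Theorem~\ref{T:wild} applies.
\end{proof}

For $p=2$ and $\ell$ odd, this argument uses only Theorems~\ref{T:eight} and \ref{T:tate}--\ref{T:wild}. It therefore holds over every finite extension of $\Q_\ell$.

\part{Applications}

\section{Congruences over $\Q$}

One prime of bad reduction of $E$ can exclude most symplectic types at composite level, whatever the second curve is. In this section $N$ is again an arbitrary integer.

\begin{corollary}
Let $\phi:E[N]\to E'[N]$ be a congruence between elliptic curves over $\Q$.
\begin{enumerate}
\item Let $N$ be even, and suppose that $E$ has $e=4$ at a prime $\ell\equiv3\pmod4$ not dividing $N$. Then $d(\phi)$ or $\ell\,d(\phi)$ is a square modulo $N$.
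\item Let $8\mid N$. Suppose that $27$ divides the conductor of $E$ and that $\Delta$ is not a square in $\Q_3$. Then $d(\phi)\equiv1$ or $3\pmod8$.
\item Let $16\mid N$ and $E:y^2=x^3+D^2x$. Then $d(\phi)\equiv1\pmod8$.
\end{enumerate}
\end{corollary}

\begin{proof}
In (1) we have $\Delta\sim\Delta'$ because $N$ is even. Theorem~\ref{T:tame} then gives the type $\ell^r$ at each prime power dividing $N$, with the same $r$. In (2) the ramification at $3$ is wild, so Theorem~\ref{T:wild} applies. Part (3) is a case of Theorem~\ref{T:ss}(1).
\end{proof}

\begin{example}
The factor $5$ in Theorem~\ref{T:ord} can be seen on an isogeny. The usual parametrization of $X_0(7)$ gives $7$-isogenous curves over $\Q$ with
\[ j=97\cdot25^3/3\equiv3,\qquad j'=97\cdot3145^3/3^7\equiv11\pmod{32}. \]
Here $j_0=255^3\equiv-1\pmod{32}$, so $w=0$ and $r\equiv3\pmod8$. The theorem gives the type $5r\equiv7\pmod 8$, which agrees with the degree of the isogeny.
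\end{example}

\end{document}
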